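# A SHORT PROOF OF THE KOSZUL CRITERION FOR OPERADS

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

0. Introduction.
1. Almost free algebras.
2. Koszul operads.
3. Duality for dg-operads.

## 0. Introduction.

**(0.1)** We give a short proof of the criterion of Ginzburg and Kapranov [GK, Theorems 4.1.13 and 4.2.5]. It says that a quadratic operad $\mathcal P$ is Koszul if and only if its Koszul complexes are exact, and also if and only if free $\mathcal P$-algebras have no higher homology. We keep the original generality: the ground field has characteristic 0, and $\mathcal P(1)$ is any finite-dimensional semisimple algebra. The only homological tools needed are the Künneth formula and the five lemma.

**(0.2)** The proof rests on one formula. To resolve a $\mathcal P$-algebra $A$, take the free algebra on the space $A$, adjoin a generator $sx$ for every decomposable element $x$, and keep doing so. Put
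$$d(sx)=x-\varepsilon(x)-s(dx),$$
where $\varepsilon(x)$ is the value of $x$ in $A$. The formula says that $s$ is a contracting homotopy, so the resulting algebra $L(A)$ is a resolution by construction. All the complexes in the criterion can be read off from it.

| Algebra $A$ | Where to look | What one finds |
|---|---|---|
| with zero products | the generators of $L(A)$ | the dual of the cobar complex |
| with zero products | a subalgebra of $L(A)$ | the Koszul complex |
| arbitrary | a subcomplex of the generators | the chain complex of $A$ |

**(0.3)** Chapter 1 constructs $L(A)$ and shows that quasi-isomorphisms can be tested on generators. Chapter 2 recalls the definitions and proves the criterion, Theorem 2.1.5. Chapter 3 is not needed for that proof. It uses the same tools to recover the double duality theorem, the Koszulness of $\mathcal As$, $\mathcal Com$ and $\mathcal Lie$, and the inversion formula for generating maps.

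**(0.4)** The proof in [GK] appeals to the theory of Koszul categories [BGS], and treats free algebras by decomposing a filtered complex into chain complexes of simplices. The simplest earlier proof we know is that of Loday and Vallette [LV, §§6.4–6.7, 7.4], which follows Getzler and Jones [GJ] and Fresse [F]; see [Mi, §1] for a summary. It introduces cooperads, twisting morphisms, and left and right twisted composite products. It then shows, by two different arguments, that the left and right augmented bar constructions are acyclic. Finally it applies left and right comparison lemmas, proved by spectral sequences.

Here none of that formalism is needed. The first acyclicity statement is the definition of $d$. The second, Corollary 1.3.3, follows formally from it, with no combinatorics of trees. The comparison lemmas shrink to two short filtration arguments.

**(0.5)** The ingredients have precursors. Comparing a Koszul complex with a bar resolution is Priddy's idea [Pr]. Defining a differential by prescribing its contracting homotopy is the classical approach to the bar resolution of an associative algebra [Ca], [CE, Ch. IX]. The algebra $L(A)$ is the bar-cobar resolution of [GJ], presented differently. Its generators form the "big" chain complex of [GK, (4.2.8)], and the filtration by the number of leaves is also used there. Lemma 1.3.2 is an elementary case of the Whitehead theorem for Quillen homology, cf. [HH]. Our contribution is to organize the whole proof around the recursion (0.2).

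## 1. ALMOST FREE ALGEBRAS.

### 1.1. Preliminaries.

**(1.1.1)** Let $k$ be a field of characteristic 0 and $K$ a finite-dimensional semisimple $k$-algebra. Differentials have degree $-1$, the symbol $s$ has degree $+1$, and the Koszul sign rule is in force. The algebra $K_n=K^{\otimes n}\rtimes\Sigma_n$ is semisimple, by Maschke's theorem.

A *collection* $M$ consists of complexes $M(n)$ of $(K,K_n)$-bimodules, $n\ge1$. For a complex $X$ of left $K$-modules put
$$M\circ X=\bigoplus_{n\ge1}M(n)\otimes_{K_n}X^{\otimes n}.$$
Collections are composed so that $(M\circ N)\circ X=M\circ(N\circ X)$.

**(1.1.2)** We use three elementary facts.

(a) The Künneth formula and semisimplicity give
$$H\bigl(M(n)\otimes_{K_n}X^{\otimes n}\bigr)=H(M(n))\otimes_{K_n}H(X)^{\otimes n}.$$

(b) For $V=K^n$, the multilinear part of $M(n)\otimes_{K_n}V^{\otimes n}$ is a direct summand equal to $M(n)$. Thus exactness and quasi-isomorphisms of collections can be tested on $M\circ V$, as $V$ runs over $K$-modules.

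(c) A map of finitely filtered complexes is a quasi-isomorphism if it is one on the successive quotients. This follows from the five lemma.

**(1.1.3)** Let $\mathcal P=\{\mathcal P(n),\,n\ge1\}$ be an operad with $\mathcal P(1)=K$ and finite-dimensional components. Write $\mathcal P_+$ for its part with $n\ge2$. The free $\mathcal P$-algebra on $X$ is
$$\mathcal P\circ X=X\oplus(\mathcal P_+\circ X),$$
and elements of the second summand are called *decomposable*. Morphisms and derivations out of $\mathcal P\circ X$ correspond to $K$-linear maps on $X$. A derivation of $\mathcal P\circ X$ preserves $\mathcal P_+\circ X$.

In this chapter $\mathcal P$ and its algebras may be differential graded. The differential of $\mathcal P$ then enters the Leibniz rule as usual. This generality is used only in Chapter 3.

### 1.2. The resolution.

**(1.2.1)** Let $A$ be a $\mathcal P$-algebra. Define a graded $K$-module $B=B(A)$ and a free algebra $L(A)$ by
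$$B=A\oplus s(\mathcal P_+\circ B),\qquad L(A)=\mathcal P\circ B.$$
This is a recursion on the number of letters $s$. The part of $B$ with no letters is $A$. The part with $i+1$ letters is the suspension of the part of $\mathcal P_+\circ B$ with $i$ letters.

Let $\varepsilon:L(A)\to A$ be the algebra morphism which is the identity on $A$ and kills every generator $sx$. We regard its values as elements of $A\subset B$. Define a derivation $d$ of $L(A)$ to be the given differential on $A$, and on the other generators by
$$d(sx)=x-\varepsilon(x)-s(dx),\qquad x\in\mathcal P_+\circ B.\tag{1.2.2}$$
Since $x$ has fewer letters $s$ than $sx$, the element $dx$ is already defined. It is decomposable, so $s(dx)$ makes sense.

**(1.2.3) Proposition.** *We have $d^2=0$, and $\varepsilon:L(A)\to A$ is a quasi-isomorphism.*

*Proof:* By (1.2.2), $\varepsilon d(sx)=0$. So $\varepsilon d=d\varepsilon$ holds on generators, hence everywhere. Therefore
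$$d^2(sx)=dx-d\varepsilon(x)-\bigl(dx-\varepsilon(dx)-s(d^2x)\bigr)=s(d^2x).$$
Since $d^2$ is a derivation vanishing on $A$, induction on the number of letters $s$ gives $d^2=0$.

Let $h$ be zero on $B$, and put $h(x)=sx$ for decomposable $x$. We claim that $dh+hd=1-\varepsilon$. On $A$ both sides vanish. On decomposable elements this is (1.2.2). On $sx$ both sides give $sx$, because $\varepsilon(x)$ and $s(dx)$ lie in $B$. Thus $\varepsilon$ is a deformation retraction onto $A$. ∎

### 1.3. Testing on generators.

**(1.3.1)** By an *almost free algebra* we mean a dg-algebra of the form $(\mathcal P\circ X,d)$, where $X$ has an additional grading by *weights* $1,2,\dots$. Weights add under the operations of $\mathcal P$, and $d$ must preserve them. The exact sequence
$$0\to\mathcal P_+\circ X\to\mathcal P\circ X\to X\to0$$
gives $X$ a differential $\partial$. We call $(X,\partial)$ the *complex of generators*. The same quotient makes $B(A)$ a complex for every $A$.

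**(1.3.2) Lemma.** *Let $f:\mathcal P\circ X\to\mathcal P\circ Y$ be a weight-preserving morphism of almost free algebras with $f(X)\subset Y$. Then $f$ is a quasi-isomorphism if and only if $X\to Y$ is one.*

*Proof:* Suppose that $X\to Y$ is a quasi-isomorphism in weights $<n$. Filter $\mathcal P_+\circ X$ by the subcomplexes spanned by products of at least $m$ generators, and do the same for $Y$. The quotients are $\mathcal P(m)\otimes_{K_m}(X,\partial)^{\otimes m}$ with $m\ge2$. In weight $n$ the filtration is finite, and the quotients involve only the weights $<n$ of $X$. By (1.1.2)(a) and (c), the map $\mathcal P_+\circ X\to\mathcal P_+\circ Y$ is a quasi-isomorphism in weight $n$.

The five lemma now shows that, in weight $n$, the map $f$ is a quasi-isomorphism exactly when $X\to Y$ is. Both implications follow by induction on $n$. ∎

**(1.3.3) Corollary.** *If $A=\mathcal P\circ V$ is the free algebra on a $K$-module $V$, then the inclusion $V\subset B(A)$ is a quasi-isomorphism.*

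*Proof:* Give $V$ weight 1. This grades $A$ and makes $L(A)$ almost free. The inclusion $V\subset B(A)$ extends to a morphism of dg-algebras $j:\mathcal P\circ V\to\mathcal P\circ B(A)=L(A)$. We have $\varepsilon j=1$, since this holds on $V$. So $j$ is a quasi-isomorphism by (1.2.3), and Lemma 1.3.2 applies. ∎

## 2. KOSZUL OPERADS.

### 2.1. Definitions and statement of the criterion.

**(2.1.1) The bar complex.** An *$n$-tree* is a rooted tree with leaves $1,\dots,n$ and at least two inputs at each vertex. Let $\mathcal P(T)$ be the space of labellings of the vertices of $T$ by operations of $\mathcal P$, with tensor products over $K$ along the internal edges. Let $\det(T)$ be the top exterior power of the space spanned by the internal edges. Put $\mathcal B(1)=K$ and
$$\mathcal B(n)=\bigoplus_{n\text{-trees }T}\mathcal P(T)\otimes\det(T),$$
graded by the number of vertices. The differential contracts each internal edge in turn and composes the labels at its ends. The top degree is $n-1$, and it consists of the binary trees.

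The complex $\mathbf D(\mathcal P)(n)$ of [GK, (3.2.14)] is the dual of $\mathcal B(n)$, twisted by the sign representation and shifted so that binary trees lie in degree 0. We identify duals over $K$ and over $k$ by the trace form of $K$.

Internal edges correspond to the vertices other than the root. So the factor $\det(T)$ amounts to treating every vertex as an odd symbol, with the root written first. Each differential in this section removes one vertex, with the Koszul sign. We disregard an overall sign of a differential, since it does not affect homology.

**(2.1.2) Koszulness.** For the rest of this chapter $\mathcal P=F(E)/(R)$ is quadratic. Here $F(E)$ is the free operad on $E=\mathcal P(2)$, and $R\subset F(E)(3)$. Its quadratic dual is $\mathcal P^!=F(E^\vee)/(R^\perp)$, where $\vee$ denotes the dual twisted by the sign representation.

The degree 0 part of $\mathbf D(\mathcal P)$ is $F(E^\vee)$, and this identification supplies the pairing that defines $R^\perp$. In the adjacent degree each tree has exactly one ternary vertex, labelled by $\mathcal P(3)^\vee=R^\perp$. The differential substitutes that relation for that vertex. Its image is therefore the ideal $(R^\perp)$, so $H_0(\mathbf D(\mathcal P))=\mathcal P^!$. Dually,
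$$\mathcal C(n):=\mathcal P^!(n)^\vee=\{\text{cycles of degree }n-1\text{ in }\mathcal B(n)\}.$$
The operad $\mathcal P$ is *Koszul* if $\mathbf D(\mathcal P)\to\mathcal P^!$ is a quasi-isomorphism. Equivalently, the inclusion $\mathcal C\subset\mathcal B$ is a quasi-isomorphism.

**(2.1.3) Koszul complexes.** The space $\mathcal P\circ\mathcal C\circ V$ is spanned by elements $p(c_1,\dots,c_m)$, where $p\in\mathcal P(m)$ and each $c_i$ is a combination of binary trees with leaves in $V$. The *Koszul differential* cuts off the root vertex of each $c_i$ in turn, if there is one, and composes its label into $p$. Cutting off the root is the transpose of composition with a binary operation of $\mathcal P^!$, so this is the differential of [GK, (4.1.9)]. The *$n$-th Koszul complex* is the multilinear part $(\mathcal P\circ\mathcal C)(n)$.

**(2.1.4) Homology of algebras.** The chain complex of a $\mathcal P$-algebra $A$ is $C(A)=\mathcal C\circ A$; see [GK, (4.2.1)]. Its differential takes in turn each vertex whose two inputs are leaves, and replaces it by one leaf carrying the corresponding product in $A$.

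We keep the grading of $\mathcal C$, so the term with $m$ leaves has degree $m-1$. The homology is denoted $H^{\mathcal P}_i(A)$. Thus $H_0^{\mathcal P}(A)$ is $A$ modulo binary products, and $H_0^{\mathcal P}(\mathcal P\circ V)=V$.

Lemma 2.2.3 will show, in particular, that the differentials in (2.1.3) and (2.1.4) are well defined and have square zero.

**(2.1.5) Theorem.** *For a quadratic operad $\mathcal P$ the following are equivalent:*

*(i) $\mathcal P$ is Koszul;*

*(ii) the complex $(\mathcal P\circ\mathcal C)(n)$ is exact for every $n\ge2$;*

*(iii) $H_i^{\mathcal P}(\mathcal P\circ V)=0$ for every $K$-module $V$ and every $i>0$.*

### 2.2. The three complexes inside the resolution.

**(2.2.1)** The module $B(A)$ is spanned by $A$ and by expressions $s\,p(b_1,\dots,b_m)$, where $m\ge2$ and each $b_i$ lies in $A$ or is an expression of the same kind. Such an expression is a tree with leaves in $A$ and one odd vertex for each letter $s$. Hence $B(A)=\mathcal B\circ A$ as a graded module.

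By (1.2.2) and the Leibniz rule, $d$ is a sum over the letters $s$. If the $j$-th letter stands in front of the subexpression $y$, then $sy$ is replaced by $y-\varepsilon(y)$, with the sign $(-1)^{j-1}$.

At a vertex other than the root, the term $y$ contracts the outgoing edge. At the root it is decomposable, so it vanishes in the quotient $B(A)$. The term $\varepsilon(y)$ is zero unless all inputs of the vertex are leaves, and then it evaluates that vertex in $A$. So the differential of $B(A)$ is
$$\partial=\partial'+\partial'',$$
where $\partial'$ is the differential of $\mathcal B$ and preserves the number of leaves, while $\partial''$ evaluates a vertex and lowers that number.

**(2.2.2) Example.** For $\mu,\nu\in E$ and $a,b,c\in A$,
$$d\bigl(s\mu(s\nu(a,b),c)\bigr)=\mu\bigl(s\nu(a,b),c\bigr)-s\mu\bigl(\nu(a,b),c\bigr)+s\mu\bigl(\varepsilon(\nu(a,b)),c\bigr).$$
The three terms are the operations of (2.1.3), (2.1.1) and (2.1.4), respectively.

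**(2.2.3) Lemma.** *(a) For every $\mathcal P$-algebra $A$, the chain complex $C(A)$ is a subcomplex of $B(A)$.*

*(b) Let $V_0$ be a $K$-module $V$, placed in weight 1 and given zero products. Then $B(V_0)=\mathcal B\circ V$ as a complex, and $\mathcal P\circ\mathcal C\circ V$ with its Koszul differential is a dg-subalgebra of $L(V_0)$.*

*Proof:* (a) The subspace $\mathcal C\circ A$ consists of the combinations of binary trees killed by $\partial'$. Let $c$ be one with $m$ leaves. Then
$$0=\partial^2c=\partial'\partial''c+\partial''\partial''c.$$
The two terms have $m-1$ and $m-2$ leaves, so each vanishes. As $\partial''c$ consists of binary trees, it lies in $\mathcal C\circ A$. The restriction of $\partial$ is thus $\partial''$, the differential of (2.1.4).

(b) Here $\varepsilon$ kills all decomposable elements, so $\partial''=0$. Let $sx\in\mathcal C\circ V$ have weight $n\ge2$. From $0=\partial(sx)=-s(dx)$ we get $dx=0$. Hence $d(sx)=x$, that is, $d$ cuts off the root.

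It remains to see that $x$ lies in $\mathcal P\circ\mathcal C\circ V$. The component of $dx=0$ with two generators says that $x$ is a cycle of $E\otimes_{K_2}(B(V_0),\partial)^{\otimes2}$. Its degree $n-2$ is the highest occurring in weight $n$, so there are no boundaries in that degree. By (1.1.2)(a), $x$ is a combination of products of top-degree cycles. Thus $x\in E\otimes_{K_2}(\mathcal C\circ V)^{\otimes2}$. ∎

### 2.3. Proof of Theorem 2.1.5.

**(2.3.1) Equivalence of (i) and (ii).** Consider the inclusion of almost free algebras
$$\mathcal P\circ\mathcal C\circ V\ \subset\ \mathcal P\circ\mathcal B\circ V=L(V_0).$$
Both sides equal $V$ in weight 1. By (1.2.3), the right side is exact in all higher weights. So (ii) holds if and only if this inclusion is a quasi-isomorphism for all $V$. By Lemma 1.3.2, this means that $\mathcal C\circ V\subset\mathcal B\circ V$ is a quasi-isomorphism for all $V$, which is (i).

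**(2.3.2) Equivalence of (i) and (iii).** Let $A=\mathcal P\circ V$, with $V$ in weight 1. We have $V\subset C(A)\subset B(A)$, and the composite is a quasi-isomorphism by (1.3.3). So (iii) holds if and only if $B(A)/C(A)$ is exact for all $V$.

Put $\mathcal N=\mathcal B/\mathcal C$. Condition (i) says that every $\mathcal N(m)$ is exact. Filter the weight $n$ part of $B(A)/C(A)$ by the number $m\le n$ of leaves. By (2.2.1), the quotients are the weight $n$ parts of
$$\mathcal N(m)\otimes_{K_m}A^{\otimes m},$$
with the differential of $\mathcal N(m)$. If every $\mathcal N(m)$ is exact, then so is $B(A)/C(A)$.

Otherwise, take the least $n$ for which $\mathcal N(n)$ is not exact. The quotients with $m<n$ are exact. So the weight $n$ part of $B(A)/C(A)$ has the homology of the last quotient, which is $\mathcal N(n)\otimes_{K_n}V^{\otimes n}$. For $V=K^n$ this homology is nonzero, and (iii) fails. This proves Theorem 2.1.5. ∎

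## 3. DUALITY FOR dg-OPERADS.

### 3.1. Double duality.

**(3.1.1)** Now let $\mathcal P$ be any dg-operad as in (1.1.3). The descriptions (2.1.1) and (2.2.1) remain valid once the internal differentials and the Koszul signs of the labels are included.

The cobar construction $\mathcal Q=\mathcal B^*$ is a dg-operad over $K^{op}$ under grafting of trees. By definition $\mathbf D(\mathcal P)=\mathcal Q\otimes\Lambda$, where $\Lambda$ is the determinant operad [GK, (3.2.13)]. Composition identifies $\Lambda(T)$ with the line $\Lambda(n)$ for every $n$-tree $T$, compatibly with contraction of edges. So the two twists in $\mathbf D(\mathbf D(\mathcal P))$ cancel, and
$$\mathbf D(\mathbf D(\mathcal P))=\mathcal B_{\mathcal Q}^*,$$
where $\mathcal B_{\mathcal Q}$ is the bar complex of $\mathcal Q$. This operad is free on $s^{-1}\mathcal B_+$. Projection onto the trees with one vertex gives a map $\pi:s^{-1}\mathcal B_+\to\mathcal P_+$. With the overall sign dictated by the convention for transposes, it extends to the canonical morphism $\mathbf D(\mathbf D(\mathcal P))\to\mathcal P$.

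**(3.1.2) Theorem** ([GK, 3.2.16]). *This morphism is a quasi-isomorphism.*

*Proof:* Let $V$ be finite-dimensional, $W=V^*$ and $A=\mathcal P\circ V$. We take duals weight by weight. The transpose of $\partial''$ acts on one leaf at a time. So $B(A)^*=\mathcal Q\circ A^*$ is an almost free $\mathcal Q$-algebra, and its homology is $W$ by (1.3.3).

On a generator $y\in A^*$ we have $dy=\partial y+\theta y$. Here $\partial$ is the differential of $A^*$, and $\theta:A^*\to\mathcal Q_+\circ A^*$ is, up to sign, the transpose of evaluation of one-vertex trees. From $d^2=0$ we get $d\theta y=-\theta\partial y$.

Let $L_{\mathcal Q}(W_0)$ be the resolution (1.2.1) formed over $\mathcal Q$. Define an algebra morphism $\varphi:\mathcal Q\circ A^*\to L_{\mathcal Q}(W_0)$ by induction on weight. It is the identity on $W$, and $\varphi(y)=s\varphi(\theta y)$ on generators of higher weight. It commutes with $d$, since by the same induction
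$$d\varphi(y)=\varphi(\theta y)-s\varphi(d\theta y)=\varphi(\theta y)+s\varphi(\theta\partial y)=\varphi(dy).$$
Both algebras have homology $W$, so $\varphi$ is a quasi-isomorphism. By Lemma 1.3.2, so is its restriction $A^*\to\mathcal B_{\mathcal Q}\circ W$.

Let $f:\mathcal B_{\mathcal Q}^*\circ V\to\mathcal P\circ V$ be the transpose of this restriction. It is the identity on $V$, and the transpose of the recursion $\varphi=s\varphi\theta$ reads
$$f\bigl(\beta(t_1,\dots,t_m)\bigr)=\pi(\beta)\bigl(f(t_1),\dots,f(t_m)\bigr),\qquad\beta\in s^{-1}\mathcal B(m).$$
So $f$ is induced by the canonical morphism, and we conclude by (1.1.2)(b). ∎

### 3.2. Consequences.

**(3.2.1) Corollary** ([GK, 4.1.4(a)]). *A quadratic operad $\mathcal P$ is Koszul exactly when $\mathcal P^!$ is.*

*Proof:* The functor $\mathbf D$ preserves quasi-isomorphisms: filter by the number of vertices and use the Künneth formula. If $\mathcal P$ is Koszul, we obtain quasi-isomorphisms $\mathbf D(\mathcal P^!)\to\mathbf D(\mathbf D(\mathcal P))\to\mathcal P$. So the homology of $\mathbf D(\mathcal P^!)$ lies in degree 0. The converse follows from $(\mathcal P^!)^!=\mathcal P$. ∎

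**(3.2.2) Corollary** ([GK, 4.2.7]). *Each of $\mathcal As$, $\mathcal Lie$ and $\mathcal Com$ is Koszul.*

*Proof:* We use the familiar identities $\mathcal As^!=\mathcal As$ and $\mathcal Lie^!=\mathcal Com$, which are computations in arity 3. They make $C(A)$ the reduced bar complex of an associative algebra, or the reduced Chevalley–Eilenberg complex of a Lie algebra, shifted by one.

For the free algebra on $V$, the homology is in both cases $H_i^{\mathcal P}=\operatorname{Tor}^{T(V)}_{i+1}(k,k)$, where $T(V)$ is the tensor algebra; see [CE, Ch. X and XIII]. This vanishes for $i>0$ because of the free resolution
$$0\to T(V)\otimes V\to T(V)\to k\to0.$$
Theorem 2.1.5 gives the first two cases, and (3.2.1) gives the third. ∎

**(3.2.3) Generating maps.** Suppose that $K$ is a product of $r$ matrix algebras over $k$. For a collection $M$, let $M^i(a_1,\dots,a_r)$ be the multiplicity complex with output of type $i$ and $a_j$ inputs of type $j$. The *generating map* $g_M$ has components
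$$g_M^{(i)}(x)=\sum_a\chi\bigl(M^i(a_1,\dots,a_r)\bigr)\frac{x_1^{a_1}}{a_1!}\cdots\frac{x_r^{a_r}}{a_r!}.$$

**(3.2.4) Corollary** ([GK, 3.3.2(a)]). *For a dg-operad $\mathcal P$ over such a $K$, one has $g_{\mathbf D(\mathcal P)}(-g_{\mathcal P}(-x))=x$.*

*Proof:* By (1.2.3) for $A=V_0$, the complexes $(\mathcal P\circ\mathcal B)(n)$ are exact for $n\ge2$. The composition rule for exponential generating functions gives $g_{\mathcal P}(g_{\mathcal B}(x))=x$. So $g_{\mathcal B}$ is the inverse of $g_{\mathcal P}$. The shift by $n-1$ in (2.1.1) gives $g_{\mathbf D(\mathcal P)}(x)=-g_{\mathcal B}(-x)$, and the formula follows. ∎
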